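\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremWONum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathfrak{Z}}
\def\Y{\mathfrak{Y}}
\def\kk{{\sf k}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cha}{char}

\title{Gorenstein Artin Quotients of Zero-dimensional\\ Schemes in $\mathbb P^n$: the Exact Range of Socle Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
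Let $\Z\subset\mathbb P^n$ be a locally Gorenstein zero-dimensional scheme whose Hilbert function $H_\Z$ becomes constant in degree $\tau$, and let $F$ be a general form of degree $j$ apolar to $\Z$. Y.~H.~Cho and A.~Iarrobino proved that the Gorenstein Artin algebra of $F$ has the largest possible Hilbert function, the symmetrization of $H_\Z$, once $j$ reaches an invariant $\beta(\Z)\ge 2\tau$. In characteristic other than two, we determine all triples $(n,\tau,j)$ for which this conclusion always holds. In the plane it holds for every $j$. For $n\ge3$ it holds exactly when $j\ge 2\tau-1$, or $j\le 1$, or $(n,j)$ is one of four exceptional pairs. It follows that a general Gorenstein Artin quotient of the coordinate ring of any plane scheme, in any socle degree, has the strong Lefschetz property.%
\footnote{{\bf 2020 Mathematics Subject Classification}: Primary: 14N05; Secondary: 13D40, 13E10, 13H10.\par
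{\bf keywords}: inverse system, zero-dimensional scheme, Gorenstein Artin algebra, catalecticant, Cayley--Bacharach property, strong Lefschetz property.}
\end{abstract}

\section{Introduction.}
We study the Gorenstein Artin quotients of the coordinate ring of a nonempty zero-dimensional scheme $\Z\subset\mathbb P^n$ over an algebraically closed field $\kk$. Let $R=\kk[x_1,\ldots,x_n,z]$ act by contraction on the divided power ring $\Gamma=\bigoplus R_j^*$. We write $I_\Z\subset R$ for the saturated ideal of $\Z$, $L_\Z=I_\Z^\perp\subset\Gamma$ for its inverse system, and $H_\Z$ for the Hilbert function of $R/I_\Z$. Let $s=\deg\Z$, and let $\tau=\tau(\Z)$ be the least $i$ with $H_\Z(i)=s$.

A nonzero $F\in(L_\Z)_j$ gives a Gorenstein Artin quotient $R/\Ann(F)$ of $R/I_\Z$, of socle degree $j$. Its Hilbert function $H_F$ is symmetric, so it is bounded above by the sequence
\[
\Sym(H_\Z,j)_i=H_\Z(\min\{i,j-i\}),\qquad 0\le i\le j .
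\]
When the bound is attained, the equations of $\Z$ of degree at most $j/2$ can be read from $F$. For which $j$ is it attained?

In Section~\ref{deform} we suppose that a general $F$ has an annihilator $f\notin I_\Z$ of degree at most $j/2$. By deforming $f$ to second order, we bound from above the Hilbert function of the subscheme of $\Z$ on which $f$ is supported. In Section~\ref{plane} we show that this bound cannot be met in the plane. Section~\ref{quintic} treats quintics in four variables. In Section~\ref{recover} we construct the examples that delimit the range, prove the main theorem, and extend it to schemes that are not Gorenstein.

\subsection{Gorenstein quotients and the recovery of $\Z$.}
\subsubsection{Earlier work.}
M.~Boij showed that $H_F=\Sym(H_\Z,j)$ for general $F$ when $\Z$ is reduced and $j\ge2\tau-1$ \cite[Proposition 2.4]{Bj}. A.~Iarrobino and V.~Kanev treated reduced schemes, and local Gorenstein schemes defined by a graded local ideal \cite[Lemma 6.1]{IK}. For an arbitrary locally Gorenstein $\Z$, Y.~H.~Cho and A.~Iarrobino proved the equality when
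\[
j\ge\beta(\Z)=\tau+\max\{\tau,\alpha(\Z)\}
\]
and $\cha\kk=0$ or $\cha\kk>j$ \cite[Theorem 3.3]{ChoI}. Here $\alpha(\Z)$ is the largest socle degree of a local ring of $\Z$. They also showed that $F$ determines $\Z$ if in addition $j\ge 2\tau+1$, or $I_\Z$ is generated in degree $\tau$. In a remark after the proof they left open whether $\beta(\Z)$ can be lowered to $2\tau$.

W.~Buczy\'nska and J.~Buczy\'nski obtained a uniqueness theorem with bounds depending on $s$ \cite[Theorem 1.6]{BuB}. E.~Barrilli, B.~Mourrain and D.~Taufer replaced $s$ by the regularity \cite{BMT}: in characteristic zero, if the scheme of a generalized additive decomposition of $F$ satisfies $j\ge2\tau+1$, then it is the unique apolar scheme of least degree, and that degree is the rank of the middle catalecticant. Thus it is known that $\alpha(\Z)$ plays no role when $j\ge2\tau+1$. For reduced $\Z$ and $j\ge 2\tau$, in characteristic zero, N.~Altafi showed that $R/\Ann(F)$ has the strong Lefschetz property for general $F$ \cite[proof of Theorem 3.2]{Al}.

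\subsubsection{Main results and applications.}
A short duality argument reaches $j\ge2\tau-1$ (Lemma~\ref{dual}). Our main work concerns $j\le 2\tau-2$, where we know of no earlier result valid for all locally Gorenstein schemes. The following statement is contained in Theorem~\ref{main}.

\begin{theoremWONum}{\sc The exact range of socle degrees.}
Suppose $\cha\kk\ne2$, and fix integers $n\ge1$ and $\tau,j\ge0$. The equality $H_F=\Sym(H_\Z,j)$ holds for every locally Gorenstein zero-dimensional $\Z\subset\mathbb P^n$ with $\tau(\Z)=\tau$, and for general $F\in(L_\Z)_j$, if and only if one of the following conditions holds:
\begin{enumerate}[\rm(a)]
\item $n\le2$;
\item $j\ge2\tau-1$;
\item $j\le1$, or $(n,j)$ is one of $(3,2)$, $(3,3)$, $(3,5)$, $(4,3)$.
\end{enumerate}
\end{theoremWONum}

In the plane, then, the theorem of Cho and Iarrobino on $H_F$ needs no hypothesis on $j$. A locally Gorenstein plane scheme cut out by curves of degree $\delta$ is recovered from a general apolar form of degree $2\delta$, whatever its regularity and local socle degrees. Outside the range (a)--(c) we give a sharp lower bound for $H_F$ (Proposition~\ref{lower}). Inside it we also find $H_F$ when $\Z$ is not Gorenstein (Corollary~\ref{nonGor}), and deduce the strong Lefschetz property for general quotients in the plane (Corollary~\ref{SLP}).

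\subsection{Notation and basic facts.}\label{notation}
We assume $\cha\kk\ne2$ throughout. Choose coordinates so that $z=0$ misses $\Z$, and let $A$ be the affine coordinate ring of $\Z$, of dimension $s$. Setting $z=1$ maps $R$ onto $A$, and we often use the same letter for a form and its image. The image $V_i$ of $R_i$ is isomorphic to $(R/I_\Z)_i$. Since $V_{i+1}=V_1V_i$, we have
\begin{equation}\label{chain}
\kk=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_\tau=V_{\tau+1}=\cdots=A .
\end{equation}

For $\varphi\in A^*$, let $\rho_{a,b}=\rho_{a,b}(\varphi)$ be the rank of the pairing $V_a\times V_b\to\kk$, $(u,v)\mapsto\varphi(uv)$, and let
\[
K_{a,b}=\{f\in V_a\mid\varphi(fV_b)=0\},\qquad\text{so that }\ \rho_{a,b}=H_\Z(a)-\dim K_{a,b}.
\]
Composing $\varphi$ with $R_j\to A$ gives an element $F_j(\varphi)\in\Gamma_j$. The linear map $F_j\colon A^*\to(L_\Z)_j=V_j^*$ is surjective, and for $F=F_j(\varphi)$ we have
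\begin{equation}\label{dict}
H_F(i)=\rho_{i,j-i}(\varphi),\qquad 0\le i\le j .
\end{equation}
Thus $H_F=\Sym(H_\Z,j)$ if and only if $K_{i,j-i}=0$ for all $i\le j/2$.

\begin{definition}
A functional $\varphi\in A^*$ is \emph{nondegenerate} if $\varphi(fA)=0$ implies $f=0$. It is \emph{general} if each function $\rho_{a,b}$ attains at $\varphi$ its maximum on $A^*$.
\end{definition}

By \eqref{chain} only finitely many ranks are involved. So the general functionals form a dense open set, and so do their images in $(L_\Z)_j$. A nondegenerate functional exists if and only if $A^*\cong A$ as $A$-modules, that is, if and only if $\Z$ is locally Gorenstein. In that case every general $\varphi$ is nondegenerate, since $\rho_{\tau,\tau}(\varphi)=s$.

The maximal ranks do not change under extension of the infinite field $\kk$, because a minor that vanishes on all of $A^*$ is the zero polynomial. Let $\Omega$ be an algebraic closure of $\kk((\eps))$. If $\varphi$ is general and $\psi\in A^*$, then $\varphi-\eps\psi$ is general over $\Omega$, because a minor that is nonzero at $\eps=0$ is nonzero.

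\begin{lemma}\label{dual}{\sc Large socle degree.}
If $\varphi$ is nondegenerate and $j\ge2\tau-1$, then $F=F_j(\varphi)$ satisfies $H_F=\Sym(H_\Z,j)$.
\end{lemma}
\begin{proof}
For $i\le j/2$ we have $j-i\ge\lceil j/2\rceil\ge\tau$. So $V_{j-i}=A$ and $K_{i,j-i}=0$.
\end{proof}

We will use the standard fact that $I_\Z$ is generated in degrees at most $\tau+1$ \cite[Theorem 1.69]{IK}. We also need the following theorem of R.~Stanley, valid over any field (\cite[Theorem 4.2]{St}; see also \cite{Za}).

\begin{theorem}\label{stanley}{\sc Unimodality in three variables.}
The Hilbert function of a graded Gorenstein Artin quotient of $\kk[x_1,x_2,z]$ of socle degree $j$ is nondecreasing in degrees $0\le i\le j/2$.
\end{theorem}

\section{Kernel of a general catalecticant.}
In this section $\Z$ is locally Gorenstein and $\varphi\in A^*$ is general.

\subsection{Deforming an element of the kernel.}\label{deform}
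Suppose $0\ne f\in K_{a,b}$. We attach to $f$ the nonempty subscheme $\Y=\Spec A/(0:f)$ of $\Z$, and the spaces
\[
P_m=\{v\in V_m\mid vf=0\},\qquad T_{a,b}=\{t\in V_a\mid\varphi(tP_b)=0\}.
\]
Then $V_m/P_m\cong fV_m$ has dimension $H_\Y(m)$.

\begin{definition}
A zero-dimensional subscheme of the chart $z\neq0$ is \emph{Cayley--Bacharach in degree $b$} if its affine coordinate ring has a nondegenerate functional that vanishes on the image of $R_b$.
\end{definition}

This does not depend on the hyperplane at infinity, since changing it multiplies the image of $R_b$ by a unit. As $\varphi$ is nondegenerate, the functional $v\mapsto\varphi(fv)$ shows that $\Y$ is Cayley--Bacharach in degree $b$. In particular $\tau(\Y)>b$, so by \eqref{chain}
\begin{equation}\label{strict}
1=H_\Y(0)<H_\Y(1)<\cdots<H_\Y(b+1).
\end{equation}

The next lemma adapts a standard device from the study of linear spaces of matrices of bounded rank, going back to H.~Flanders \cite{Fl}. Its first-order part is the ``ker-coker principle'' applied to Gorenstein algebras by D.~Bricalli, F.~Favale and G.~P.~Pirola \cite{BFP}.

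\begin{lemma}\label{lift}{\sc Lifting the kernel.}
Let $0\neq f\in K_{a,b}$.
\begin{enumerate}[\rm(i)]
\item For each $\psi\in A^*$ there is a series $f(\eps)=f+\eps f_1+\eps^2f_2+\cdots$ in $V_a[[\eps]]$ with $(\varphi-\eps\psi)(f(\eps)V_b)=0$. We call it a \emph{lift} of $f$ along $\psi$.
\item We have $f\cdot K_{b,a}=0$ in $A$.
\item The space $T_{a,b}$ is the set of coefficients $f_1$ of all lifts of $f$ along all $\psi$. Its dimension is $\dim K_{a,b}+H_\Y(b)$.
\item If $a=b$, then $T_{a,a}\subset P_a$, and the form $\varphi(uv)$ on $P_a\times P_a$ has rank $\rho_{a,a}-2H_\Y(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $V_a[[\eps]]\to V_b^*[[\eps]]$ given by $\varphi-\eps\psi$ has rank $\rho_{a,b}$. Its kernel is a direct summand of rank $\dim K_{a,b}$, whose reduction modulo $\eps$ lies in $K_{a,b}$ and hence equals it. This gives (i). Comparing coefficients, a lift satisfies
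\begin{equation}\label{coef}
\varphi(f_1v)=\psi(fv),\qquad\varphi(f_2v)=\psi(f_1v)\qquad\text{for all }v\in V_b .
\end{equation}
For $v\in K_{b,a}$ the first equation gives $\psi(fv)=0$. Since $\psi$ is arbitrary, (ii) follows.

The first equation also shows that $f_1\in T_{a,b}$. The map $\theta\colon T_{a,b}\to(V_b/P_b)^*$, $\theta(t)(v)=\varphi(tv)$, has kernel $K_{a,b}$. Every functional on $V_b/P_b\cong fV_b$ has the form $v\mapsto\psi(fv)$, and so equals $\theta(f_1)$ for a lift along $\psi$. Hence $\theta$ is surjective, which gives the dimension. Moreover each $t\in T_{a,b}$ is $f_1+g$ for some lift and some $g\in K_{a,b}$. Adding $\eps$ times a lift of $g$ along the same $\psi$ replaces $f_1$ by $t$. This proves (iii).

Let $a=b$. Taking $v=f_1$ in the first equation of \eqref{coef} and $v=f$ in the second, we find
\[
\varphi(f_1^2)=\psi(ff_1)=\varphi(f_2f)=0 .
\]
Since $\cha\kk\ne2$, it follows from (iii) that $T_{a,a}$ is totally isotropic. By (ii), $K=K_{a,a}$ lies in $P_a$. The form is nondegenerate on $V_a/K$, and $T_{a,a}/K$ and $P_a/K$ are each other's orthogonal spaces. So $T_{a,a}\subset P_a$, and $T_{a,a}$ is the radical of the form on $P_a$. The rank of that form is therefore
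\[
\bigl(H_\Z(a)-H_\Y(a)\bigr)-\bigl(\dim K+H_\Y(a)\bigr)=\rho_{a,a}-2H_\Y(a).\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}{\sc A lower bound in every $\mathbb P^n$.}
If $a\le b$ and $0\ne f\in K_{a,b}$, then $T_{a,b}\subset P_a$ and $\rho_{a,b}\ge H_\Y(a)+H_\Y(b)$. Consequently, for every $j$, the form $F=F_j(\varphi)$ satisfies
\[
H_F(i)\ge\min\{\Sym(H_\Z,j)_i,\ j+2\},\qquad 0\le i\le j.
\]
\end{proposition}
\begin{proof}
We have $f\in K_{a,a}$ and $P_a\subset P_b$, so $T_{a,b}\subset T_{a,a}\subset P_a$. Taking dimensions gives $\dim K_{a,b}+H_\Y(b)\le H_\Z(a)-H_\Y(a)$, the first inequality. By \eqref{strict}, $H_\Y(a)+H_\Y(b)\ge a+b+2$. Now apply \eqref{dict} with $a=\min\{i,j-i\}$ and $b=j-a$.
\end{proof}

\subsection{Schemes in the plane.}\label{plane}
The following estimate is a form of E.~D.~Davis's theorem on plane schemes \cite{Da}. We include a proof, as we need it for non-reduced schemes and in positive characteristic.

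\begin{lemma}\label{CB}{\sc Plane Cayley--Bacharach schemes.}
Let $\Y\subset\mathbb P^2$ be nonempty and Cayley--Bacharach in degree $i$, and let $d$ be the least degree of a curve containing $\Y$. Then $h(m)=H_\Y(m)-H_\Y(m-1)$ satisfies
\[
h(m)\ge\min\{m+1,\ d,\ i+2-m\},\qquad 0\le m\le i+1 .
\]
\end{lemma}
\begin{proof}
We first recall a fact about a polynomial ring $S$ in two variables. If $W\subset S_m$ has dimension $w>0$ and greatest common divisor $g$, then $\dim S_1W\ge w+1$, with equality only if $W=gS_{w-1}$. Indeed, by the Hilbert--Burch theorem the syzygies of $W$ are freely generated by $w-1$ elements, whose coefficients have degrees $a_l\ge1$ with $\sum a_l=m-\deg g$. So $\dim S_1W=2w-\#\{l\mid a_l=1\}$, and equality forces $m-\deg g=w-1$.

For $d\le m\le i+1$ write $(I_\Y)_{m+1}=c_mW_m$, where $c_m$ is the greatest common divisor. Each $W_m$ has a finite base locus. Choose the line $z=0$ to miss $\Y$ and these finitely many points, and let $\lambda$ be a nondegenerate functional for $\Y$ that vanishes on the image of $R_i$. Let $\bar I$ be the image of $I_\Y$ in $S=R/(z)$. Then $h$ is the Hilbert function of $S/\bar I$, and $\bar I$ has initial degree $d$. Hence $h(m)=m+1$ for $m<d$, and $h(m)\ge h(m+1)$ for $m\ge d$. The lemma follows by descending induction from $h(i+2)\ge0$ once we show:
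\[
\text{if }d\le m\le i+1\text{ and }h(m)=h(m+1)=u,\text{ then }u\ge d .
\]

Here $\dim\bar I_{m+1}=\dim\bar I_m+1$. So $\bar I_m=gS_{m-u}$ and $\bar I_{m+1}=gS_{m+1-u}$ for a form $g$ of degree $u$. Since $W_m$ has no base point on $z=0$, the form $c=c_m$ reduces modulo $z$ to a nonzero scalar multiple of $g$, and $\deg c=u$. Also $c$ divides every element of $(I_\Y)_m$, as it divides all their multiples by linear forms. Thus the ideal $J=I_\Y:c$ maps onto $S$ in degree $m-u$, and hence in all higher degrees. On setting $z=1$, every polynomial becomes congruent modulo $J$ to one of degree at most $m-u-1\le i-u$. The functional $v\mapsto\lambda(cv)$ vanishes on $J$ and on the polynomials of degree at most $i-u$, so it is zero. Since $\lambda$ is nondegenerate, $c\in I_\Y$. Hence $u\ge d$.
\end{proof}

\begin{theorem}\label{planethm}{\sc Vanishing of the kernel in the plane.}
If $n\le2$, then $K_{a,b}=0$ whenever $a\le b$.
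\end{theorem}
\begin{proof}
Regarding $\mathbb P^1$ as a line in $\mathbb P^2$ does not change the spaces $V_i$, so we take $n=2$. Since $K_{a,b}\subset K_{a,a}$, it is enough to derive a contradiction from an element $0\ne f\in K_{i,i}$. Let $\Y$ be its subscheme, let $c\in I_\Y$ be a nonzero form of least degree $d$, and put
\[
e=\min\{d,\ \lfloor i/2\rfloor+1\}\ge1 .
\]
Lemma~\ref{CB} gives
\begin{equation}\label{below}
H_\Y(i)\ge\sum_{m=0}^i\min\{m+1,e,i+2-m\}=e(i+3-e)-1 .
\end{equation}
We claim that
\begin{equation}\label{above}
2H_\Y(i)\le e(2i+3-2e).
\end{equation}
If $e=\lfloor i/2\rfloor+1$, the right side is $\binom{i+2}{2}=\dim R_i$. Then \eqref{above} holds because $2H_\Y(i)\le\rho_{i,i}$ by Lemma~\ref{lift}(iv).

Otherwise $e=d\le i/2$. Let $F=F_{2i}(\varphi)$, and let $G=c^2\circ F$, of degree $2(i-d)$; we put $H_G=0$ if $G=0$. The space $P_i$ contains $cV_{i-d}$, on which the form $\varphi(uv)$ has rank $H_G(i-d)$. By Lemma~\ref{lift}(iv) and Theorem~\ref{stanley},
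\[
H_F(i)-2H_\Y(i)\ \ge\ H_G(i-d)\ \ge\ H_G(i-2d).
\]
The last number is the dimension of the image of $c^2R_{i-2d}$ in $(R/\Ann(F))_i$. So it is at least $H_F(i)-\dim(R/(c^2))_i$. Since $\dim(R/(c^2))_i=d(2i+3-2d)$, this proves \eqref{above}.

Together, \eqref{below} and \eqref{above} give $3e\le2$, which is impossible.
\end{proof}

\subsection{Quintics in four variables.}\label{quintic}
One case in $\mathbb P^3$ lies beyond Proposition~\ref{lower}. For it we use the Gorenstein hypothesis in the following form.
\begin{quote}
$(*)$ A nonzero subspace of $A$ annihilated by three independent linear forms is the socle of a local factor of $A$. In particular it has dimension one.
\end{quote}
Indeed, the three forms define a point of $\mathbb P^3$, so they generate in $A$ either a maximal ideal or the unit ideal.

\begin{proposition}\label{quinticprop}
If $n=3$, then $K_{2,3}=0$.
\end{proposition}
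\begin{proof}
Suppose $0\ne f\in K_{2,3}$.

\emph{Step 1: $\Y$ lies on a line.} Proposition~\ref{lower} gives $H_\Y(2)+H_\Y(3)\le\rho_{2,3}\le9$. By \eqref{strict}, $H_\Y(2)\le4$ and $H_\Y(1)\le3$, so $\Y$ lies in a plane. If $\Y$ lay on no line, Lemma~\ref{CB} with $i=3$ would give $H_\Y(2)\ge1+2+2$. So $\Y$ lies on a line $x=y=0$, and $\deg\Y\ge5$ by \eqref{strict}. Hence $I_\Y$ agrees with $(x,y)$ in degrees at most four.

\emph{Step 2: the motion of the line.} Fix a point $p$ of $\Y$, and choose a basis $x,y,u,w$ of $R_1$ such that $p$ has ideal $(x,y,u)$. Note that $uf\ne0$. Given $t\in T_{2,3}$, take a lift $f(\eps)=f+\eps t+\cdots$ along some $\psi$. Step~1 applies over $\Omega$ to $\varphi-\eps\psi$ and $f(\eps)$. So multiplication by $f(\eps)$, from $R_1[[\eps]]$ to $A[[\eps]]$, has rank two, as it has at $\eps=0$. As in Lemma~\ref{lift}(i), there is then $x(\eps)=x+\eps x'+\cdots\in R_1[[\eps]]$ with $x(\eps)f(\eps)=0$.

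The component of $f$ in the local factor $A_p$ is nonzero, so $x(\eps)$ is not a unit in $A_p\otimes\Omega$. Hence $x'$ vanishes at $p$, and $xt=-x'f$ is a scalar multiple of $uf$. The same argument applies to $y$. We obtain linear functionals $\mu,\nu$ on $T_{2,3}$ with
\[
xt=\mu(t)\,uf,\qquad yt=\nu(t)\,uf\qquad\text{in }A.
\]

Put $D=\langle x,y\rangle$, $Q=\langle x^2,xy,y^2\rangle$ and $M=\langle xu,xw,yu,yw\rangle$, and let $e=\dim(I_\Z)_2$. Let $W\subset R_2$ be the preimage of $T_{2,3}$. By Proposition~\ref{lower} and Lemma~\ref{lift}(iii),
\[
W\subset(I_\Y)_2=Q\oplus M,\qquad\dim W\ge5+e .
\]
Let $W_0\subset W$ be the common kernel of $\mu$ and $\nu$; its image in $A$ is annihilated by $D$. If $t=xt_1+yt_2\in W_0$ and $t'\in W$, then $0=tt'=(\mu(t')t_1+\nu(t')t_2)uf$ in $A$. A quadric that annihilates $f$ vanishes on the line, so
\begin{equation}\label{sym}
\mu(t')t_1+\nu(t')t_2\in D .
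\end{equation}

\emph{Step 3: we exclude each possible codimension of $W_0$ in $W$.}

\emph{Codimension zero.} For $0\ne\xi\in D$ let $U_\xi=\{v\in R_1\mid\xi v\in W\}$. Since $\xi R_1$ and $W$ lie in a space of dimension seven, $\dim U_\xi\ge2+e$. Also $U_\xi$ annihilates $\xi D$ in $A$.

Suppose $e\ge1$. By $(*)$ each $\xi D$ contains a nonzero element of $I_\Z$. A quadric has at most two linear factors, so $e\ge2$. Then every $U_\xi$ is $R_1$, so $Q\subset I_\Z$ and $e\ge3$. This gives $\dim U_\xi\ge5$, which is absurd. Hence $e=0$.

If $U_\xi\ne U_\eta$, then $\xi\eta$ is annihilated by $U_\xi+U_\eta$ and so spans a local socle, by $(*)$. As $Q$ embeds in $A$, this can happen for only finitely many pairs $\xi,\eta$ up to scalars. But one such pair would give infinitely many, since every $U_\zeta$ differs from $U_\xi$ or from $U_\eta$. So $U_\xi=U$ is independent of $\xi$.

By dimension, $W\cap Q$ contains a nonzero product $\xi\eta$. Then $\eta\in U$, so $\eta D\subset W$. The two-dimensional space $\eta D$ is annihilated by $D+U$, and $(*)$ forces $U=D$. Thus $Q\subset W$ and $\dim(W\cap M)\ge2$. Every pencil of $2\times2$ matrices contains one of rank one, so $W$ contains a nonzero product $\zeta v$ with $\zeta\in D$ and $v\in\langle u,w\rangle$. Then $v\in U=D$, a contradiction.

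\emph{Codimension one.} After a change of basis in $D$ we have $\nu=0$ and $\mu\ne0$. By \eqref{sym}, $W_0\subset\langle x^2\rangle\oplus yR_1$. So $U=\{v\in R_1\mid yv\in W_0\}$ has dimension at least $3+e$, and it annihilates $yD$ in $A$. By $(*)$, $e\ge1$. Then $U=R_1$, so $yD\subset I_\Z$ and $e\ge2$. This gives $\dim U\ge5$, which is absurd.

\emph{Codimension two.} Now \eqref{sym} gives $W_0\subset Q$. So $e=0$ and $W_0=Q$, and in particular $f\in Q$. Choose $t,t'\in W\cap M$ on which $(\mu,\nu)$ takes the values $(1,0)$ and $(0,1)$. The three cubics
\[
yt,\qquad xt',\qquad xt-yt'
\]
lie in the six-dimensional space $Q\cdot\langle u,w\rangle$ and vanish in $A$.

Suppose they are independent. Since $D$ annihilates $Q$, the subspace $QV_1$ of $A$ has dimension at most three. It contains $Q$, so $Q$ is an ideal of $A$. This is impossible, as $fV_3$ has dimension four.

So there is a nontrivial relation $c_1yt+c_2xt'+c_3(xt-yt')=0$, that is, $(c_3x+c_1y)t=(c_3y-c_2x)t'$. Since $t,t'$ are independent, the two linear forms here are nonzero and not proportional. Hence $t=v\xi$ and $t'=v\eta$, where $0\ne v\in\langle u,w\rangle$ and $\xi,\eta$ is a basis of $D$. The quadrics $y\xi$, $x\eta$, $x\xi-y\eta$ are then annihilated by $x,y,v$. They span a space of dimension at least two: if the first two are proportional, they are multiples of $xy$, and the third is a nonzero combination of $x^2$ and $y^2$. This contradicts $(*)$.
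\end{proof}

\section{In which degrees does a general $F$ recover $\Z$?}\label{recover}
Two examples mark the limits of what can be true. After them we state the main theorem in full and prove it.

\begin{example}\label{ribbon}{\it A scheme on a double line.}
Suppose $(n,\tau,j)$ satisfies none of (a), (b), (c). Put $a=\lfloor j/2\rfloor$ and $b=\lceil j/2\rceil$. Then $n\ge3$ and $1\le a\le b\le\tau-1$. Moreover
\begin{equation}\label{numer}
(n-1)a\ge b+2 .
\end{equation}
Indeed, \eqref{numer} reads $(n-2)a\ge2$ for even $j$, and $(n-2)a\ge3$ for odd $j$. For $n\geq3$ and $j\ge2$ it fails only at the four pairs listed in (c).

Embed the local complete intersection $\Z=\Spec A$, $A=\kk[t,\eta]/(t^{\tau+1},\eta^2)$, in $\mathbb A^n$ by
\[
x_1=t,\qquad x_l=t^{(l-2)a}\eta\quad(2\le l\le n).
\]
For $m\ge a$ we have
\[
V_m=\langle t^r\mid r\le m\rangle\oplus\langle t^r\eta\mid r\le(n-2)a+m-1\rangle .
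\]
So $\tau(\Z)=\tau$, and by \eqref{numer}
\[
H_\Z(a)=a+1+\min\{\tau+1,(n-1)a\}\ge j+3 .
\]
The subspaces $V_a\cap\eta A\subset V_a$ and $V_b\cap\eta A\subset V_b$ have codimensions $a+1$ and $b+1$, and their product is zero. Hence $H_F(a)\le j+2<H_\Z(a)$ for every $F\in(L_\Z)_j$. This also shows that Proposition~\ref{lower} is sharp.

For instance, $(n,\tau,j)=(3,3,4)$ gives a scheme of degree eight with $\Sym(H_\Z,4)=(1,4,7,4,1)$, while a general $F$ has $H_F=(1,4,6,4,1)$.
\end{example}

\begin{example}\label{line}{\it Collinear points.}
This example is classical. Let $\Z$ consist of $\tau+1$ points on a line, let $j\le2\tau$, and let $F\in(L_\Z)_j$. Then $F$ is a binary form with $H_F(\tau+1)\le\tau$. It is therefore annihilated by a pencil of binary forms of degree $\tau+1$. So infinitely many schemes $\Z'$ with $H_{\Z'}=H_\Z$ satisfy $I_{\Z'}\subset\Ann(F)$.
\end{example}

\subsection{The exact range: main results.}
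We say that $\Z$ is \emph{cut out in degree $\delta$} if it is the subscheme defined by $(I_\Z)_\delta$. It is then cut out in all higher degrees, and $\delta=\tau+1$ is always allowed.

\begin{theorem}\label{main}{\sc The exact range of socle degrees.}
Let $\cha\kk\ne2$. Let $\Z\subset\mathbb P^n$ be a locally Gorenstein zero-dimensional scheme of degree $s$, let $\tau=\tau(\Z)$, and let $F$ be a general element of $(L_\Z)_j$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $n\le2$;
\item $j\ge2\tau-1$;
\item $j\le1$, or $(n,j)$ is one of $(3,2)$, $(3,3)$, $(3,5)$, $(4,3)$.
\end{enumerate}
Then:
\begin{enumerate}[\rm(i)]
\item $H_F=\Sym(H_\Z,j)$.
\item For $0\le i\le j$, we have $\Ann(F)_i=(I_\Z)_i$ if and only if $i\le\max\{j/2,\ j-\tau\}$.
\item Let $\Z$ be cut out in degree $\delta$. If $j\ge\delta+\min\{\delta,\tau\}$, then $\Ann(F)_\delta$ defines $\Z$. If $j\ge\tau+\max\{\delta,\tau\}$, then $\Z$ is the only zero-dimensional scheme of degree at most $s$ whose ideal annihilates $F$. In particular this uniqueness holds for $j\ge2\tau+1$.
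\end{enumerate}
Conversely, if $(n,\tau,j)$ satisfies none of {\rm(a), (b), (c)}, then there is a local complete intersection $\Z\subset\mathbb P^n$, concentrated at one point and with $\tau(\Z)=\tau$, for which {\rm(i)} fails for every $F\in(L_\Z)_j$. The bound $2\tau+1$ in {\rm(iii)} is optimal for every $n$ and $\tau$.
\end{theorem}
\begin{proof}
Write $F=F_j(\varphi)$ with $\varphi$ general. Part (i) follows from Theorem~\ref{planethm} in case (a), and from Lemma~\ref{dual} in case (b). In case (c), every entry of $\Sym(H_\Z,j)$ is at most $j+2$, except possibly those of degrees two and three when $(n,j)=(3,5)$. So (i) follows from Propositions~\ref{lower} and~\ref{quinticprop}.

Since $I_\Z\subset\Ann(F)$, part (i) shows that the equality in (ii) holds exactly when $H_\Z(\min\{i,j-i\})=H_\Z(i)$. By \eqref{chain} this means $i\le j-i$ or $j-i\ge\tau$. This proves (ii), and the case $i=\delta$ is the first assertion of (iii).

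Next let $m=\max\{\delta,\tau\}$ and $j\ge\tau+m$, so that $H_F(m)=s$. Suppose $\deg\Z'\le s$ and $I_{\Z'}\subset\Ann(F)$. Then $s=H_F(m)\le H_{\Z'}(m)\le\deg\Z'\le s$. Hence $\deg\Z'=s$ and $(I_{\Z'})_m=\Ann(F)_m=(I_\Z)_m$. As $\Z$ is cut out in degree $m$, we get $\Z'\subset\Z$, and so $\Z'=\Z$.

The last two assertions are Examples~\ref{ribbon} and~\ref{line}.
\end{proof}

\begin{remark}{\it Comparison with the bound $\beta(\Z)$.}
Case (b) answers the question raised in \cite{ChoI}. Here any nondegenerate $\varphi$ will do, by Lemma~\ref{dual}. For $j\ge2\tau$ nondegeneracy is also necessary, since $H_F(\tau)=\rho_{\tau,\tau}(\varphi)$. Part (ii) shows that the upper limit $j-\alpha(\Z)$ in \cite[Theorem 3.3(ii)]{ChoI} must be read as $j-\max\{\tau,\alpha(\Z)\}$, which is the limit used in the proof there.
\end{remark}

\begin{remark}{\it Characteristic two.}
The assumption $\cha\kk\ne2$ enters only through Lemma~\ref{lift}(iv). Case (b), the trivial case $j\le1$, and both examples hold in every characteristic. We do not know whether case (a) holds in characteristic two, and we make no claim there about the four exceptional pairs.
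\end{remark}

\subsection{Arbitrary schemes, and the strong Lefschetz property.}
Now let $\Z$ be any nonempty zero-dimensional scheme. Let $H^\circ_\Z(i)$ be the maximum of $H_{\Z'}(i)$ over the locally Gorenstein subschemes $\Z'\subset\Z$.

\begin{corollary}\label{nonGor}{\sc Removing the Gorenstein hypothesis.}
If $(n,\tau(\Z),j)$ satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}, then a general $F\in(L_\Z)_j$ has $H_F=\Sym(H_\Z^\circ,j)$.
\end{corollary}
\begin{proof}
For $\varphi\in A^*$ consider the ideal $N=\{v\in A\mid\varphi(vA)=0\}$, and put $\Z_\varphi=\Spec A/N$. Then $\varphi$ is nondegenerate on $A/N$, so $\Z_\varphi$ is locally Gorenstein, and $H_{\Z_\varphi}(i)=\rho_{i,\tau}(\varphi)$. Every locally Gorenstein subscheme of $\Z$ has the form $\Z_\varphi$. Hence $H_{\Z_\varphi}=H^\circ_\Z$ when $\varphi$ is general. Such a $\varphi$ is also general for $\Z_\varphi$, since $(A/N)^*\subset A^*$. Finally $\tau(\Z_\varphi)\le\tau(\Z)$, so the proof of Theorem~\ref{main}(i) applies to $\Z_\varphi$ and $F_j(\varphi)$.
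\end{proof}

\begin{corollary}\label{SLP}{\sc General quotients of plane schemes.}
Let $X\subset\mathbb P^2$ be any nonempty closed subscheme, with saturated ideal $I_X$, and let $j\ge0$. For general $F\in(I_X)_j^\perp$, the algebra $B=R/\Ann(F)$ has the strong Lefschetz property: there is a linear form $\ell$ such that $\ell^{j-2i}\colon B_i\to B_{j-i}$ is bijective for all $i\le j/2$.
\end{corollary}
\begin{proof}
A form outside $I_X$ is nonzero on some zero-dimensional subscheme of $X$, by Krull's intersection theorem. Since $R_j$ has finite dimension, a finite union $\Z$ of such subschemes satisfies $(I_\Z)_j=(I_X)_j$. Choose $z$ as in Section~\ref{notation}, and let $F=F_j(\varphi)$ with $\varphi$ general. The map $z^{j-2i}\colon B_i\to B_{j-i}\cong B_i^*$ has rank $\rho_{i,i}(\varphi)$. By the proof of Corollary~\ref{nonGor}, applied in degrees $2i$ and $j$, this rank and $\dim B_i$ both equal $H^\circ_\Z(i)$. So we may take $\ell=z$.
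\end{proof}

\begin{thebibliography}{ChoI}
\bibitem[Al]{Al} N.~Altafi, \emph{Hilbert functions of Artinian Gorenstein algebras with the strong Lefschetz property}, arXiv:2007.10684.
\bibitem[BMT]{BMT} E.~Barrilli, B.~Mourrain and D.~Taufer, \emph{Generalized additive decompositions of symmetric tensors}, arXiv:2510.25681.
\bibitem[Bj]{Bj} M.~Boij, \emph{Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc. 31 (1999), 11--16.
\bibitem[BFP]{BFP} D.~Bricalli, F.~F.~Favale and G.~P.~Pirola, \emph{A theorem of Gordan and Noether via Gorenstein rings}, arXiv:2201.07550.
\bibitem[BuB]{BuB} W.~Buczy\'nska and J.~Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90.
\bibitem[ChoI]{ChoI} Y.~H.~Cho and A.~Iarrobino, \emph{Inverse systems of zero-dimensional schemes in $\mathbb P^n$}, J. Algebra 366 (2012), 42--77; arXiv:1107.0094.
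\bibitem[Da]{Da} E.~D.~Davis, \emph{0-dimensional subschemes of $\mathbb P^2$: new application of Castelnuovo's function}, Ann. Univ. Ferrara Sez. VII 32 (1986), 93--107.
\bibitem[Fl]{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.
\bibitem[IK]{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.
\bibitem[St]{St} R.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.
\bibitem[Za]{Za} F.~Zanello, \emph{Stanley's theorem on codimension 3 Gorenstein $h$-vectors}, Proc. Amer. Math. Soc. 134 (2006), 5--8.
\end{thebibliography}
\end{document}
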